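\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp conditions for differentiability of a flow]{Sharp conditions for differentiability of a flow generated by an SDE with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a one-dimensional SDE have additive noise and a locally integrable drift. We prove that its flow is Sobolev differentiable if and only if the drift is locally square integrable. We find the optimal modulus of continuity of the drift that guarantees a flow of class $C^1$, and we characterize the fractional smoothness of the derivative. The rate at which two solutions approach each other is computed for every positive recurrent equation.
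\end{abstract}
\maketitle

\section*{Introduction}
Let $(w(t))_{t\geq0}$ be a one-dimensional Wiener process. This paper is about the dependence on $x\in\R$ of the solution to
\begin{equation}\label{main}
\left\{
\begin{aligned}
d\vp_t(x)&=\alpha(\vp_t(x))dt+dw(t),\\
\vp_0(x)&=x.
\end{aligned}\right.
\end{equation}

Aryasova and Pilipenko \cite{AP} treated drifts of locally bounded variation and linear growth. They proved that the flow is Sobolev differentiable and does not coalesce, and they expressed its derivative through local times. Sobolev differentiability is now known for bounded measurable drifts (Mohammed et al.\ \cite{MNP}) and for the Krylov--R\"ockner class, which contains $L_2(\R)$ (Fedrizzi and Flandoli \cite{FF}); see also \cite{XZ,LZ}. These are sufficient conditions, and all of them imply local square integrability. In the negative direction, Larsen \cite{La} recently gave counterexamples to strict comparison for driftless equations, which is the form that (\ref{main}) takes in natural scale. We show that \emph{every} locally integrable drift outside $L_{2,loc}$ destroys absolute continuity of the flow.

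Classical differentiability was obtained by Flandoli et al.\ \cite{FGP} for H\"older drifts, and by Wei et al.\ \cite{WLW} for bounded drifts whose modulus of continuity satisfies Dini's condition $\int_{0+}\omega(h)h^{-1}dh<\infty$. Both results hold in any dimension. On the line, Attanasio \cite{At} obtained it for drifts of bounded variation with a one-sided bound on the derivative. We prove that for (\ref{main}) the exact condition on the modulus is
\begin{equation}\label{SZ}
\int_{0+}\frac{\omega(h)}{h\sqrt{\ln(1/h)}}\,dh<\infty,
\end{equation}
and that it is enough to measure the modulus in $L_2$. Whenever (\ref{SZ}) fails, some bounded drift with uniform modulus $\omega$ generates a nowhere Lipschitz flow. In particular, the $W^1_p$-regularity in \cite{MNP} does not extend to $p=\infty$, even for continuous drifts.

The exponential rate at which two solutions approach each other was studied in \cite{AP} for drifts of bounded variation with $\alpha(+\infty)<0<\alpha(-\infty)$. Aryasova et al.\ \cite{APR} bounded it for certain measurable perturbations of a strongly dissipative drift. We find the exact rate assuming only that a stationary distribution exists.

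Several tools are borrowed. The removal of the drift is due to Zvonkin \cite{Zv}, and the estimation of difference quotients by maximal functions follows Crippa and De Lellis \cite{CD}. The integral (\ref{SZ}) is that of Salem--Zygmund and Fernique. Doubly exponential frequency blocks and nested intervals come from the same theory of random series and Gaussian processes \cite{Ka,MS}.

\section{The main results}
Put $U(x)=\int_0^x\alpha(y)dy$ and
$$
\omega_R(h)=\sup_{|u|\leq h}\|\alpha(\cdot+u)-\alpha\|_{L_2([-R,R])}.
$$
The following conditions will be used.
\begin{enumerate}[(A)]
\item $\alpha\in L_{1,loc}(\R)$, and the solutions of (\ref{main}) do not explode.
\item $\alpha\in L_{2,loc}(\R)$.
\item Condition (B) holds, and $\omega_R$ satisfies (\ref{SZ}) for each $R>0$.
\item $\alpha\in L_{1,loc}(\R)$ and $\varkappa:=\int_\R e^{2U(x)}dx<\infty$.
\end{enumerate}

Under (A) there is a unique strong solution. We take its modification that is nondecreasing and right-continuous in $x$ (Section \ref{scale}). Stochastic integrals depending on $x$ are taken jointly measurable and continuous in $t$.

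\begin{Theorem}\label{T1}
Under condition (A) the following statements are equivalent.
\begin{enumerate}[1)]
\item Condition (B) holds.
\item For some $t>0$, the function $\vp_t(\cdot)$ is almost surely locally absolutely continuous.
\item Almost surely, $\vp$ is continuous in $(t,x)$, and for all $t\geq0$ and $p\in[1,\infty)$ the function $\vp_t(\cdot)$ is strictly increasing and belongs to $W^1_{p,loc}(\R)$.
\end{enumerate}
If they hold, then almost surely, for all $t\geq 0$, the Sobolev derivative $\nabla\vp_t$ equals
\begin{equation}\label{psi}
\psi_t(x)=\exp\Big\{2U(\vp_t(x))-2U(x)-2\int_0^t\alpha(\vp_s(x))\,d\vp_s(x)\Big\}.
\end{equation}
If they fail and $t>0$, then almost surely on the event $\{\vp_t(\pm\infty)=\pm\infty\}$ the function $\vp_t(\cdot)$ is not locally absolutely continuous.
\end{Theorem}

\begin{Remark}
The new part is the necessity of (B). Sufficiency is essentially a localization of \cite{FF}; we prove it because the estimates are needed later. For $\alpha$ of locally bounded variation, the It\^o--Tanaka formula turns (\ref{psi}) into the local time formula of \cite{AP}. For bounded drifts a representation of this kind is in \cite{BMPD}.
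\end{Remark}

We say that the flow is \emph{of class $C^1$} if, almost surely, the classical derivative $\nabla\vp_t(x)$ exists and is positive, and $\vp$, $\nabla\vp$ are continuous in $(t,x)$. A \emph{modulus} is a continuous increasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{Theorem}\label{T2}
\begin{enumerate}[1)]
\item Under conditions (A), (C) the flow is of class $C^1$.
\item If a modulus $\omega$ violates (\ref{SZ}), then there is a bounded $\alpha$ with $|\alpha(x)-\alpha(y)|\leq\omega(|x-y|)$ such that, almost surely, for all $t>0$ the function $\vp_t(\cdot)$ is Lipschitz on no interval.
\item For any modulus $\omega$ there is a continuous compactly supported $\alpha$ whose flow is of class $C^1$ and for which $\limsup_{h\downarrow0}\omega_1(h)/\omega(h)=\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By 1) and 2), a bound by $\omega$, in $L_2$ or in the uniform norm, guarantees a flow of class $C^1$ exactly when (\ref{SZ}) holds. For $\omega(h)=|\ln h|^{-\beta}$ this means $\beta>1/2$, whereas Dini's condition requires $\beta>1$. By 3), no bound on the modulus is necessary for an individual drift. We do not have a description of all drifts with a flow of class $C^1$.
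\end{Remark}

Above $C^1$ there is again an exact criterion. For a compact interval $J$ and $\theta\in(0,1)$ put
$$
[f]_{\theta,J}^2=\int_J\int_J\frac{|f(x)-f(y)|^2}{|x-y|^{1+2\theta}}dxdy.
$$
The space $W^\theta_{2,loc}(\R)$ consists of the functions for which all these seminorms are finite.

\begin{Theorem}\label{T3}
Let (A) hold and $\theta\in(0,1)$. Then $\alpha\in W^\theta_{2,loc}(\R)$ if and only if the flow is of class $C^1$ and, for all $T$ and $J$,
\begin{equation}\label{frac}
\sup_{t\leq T}[\nabla\vp_t]_{\theta,J}<\infty\quad\mbox{almost surely}.
\end{equation}
In this case, almost surely, $\nabla\vp_t$ is H\"older on $J$ of every order less than $\theta$, uniformly in $t\leq T$.
\end{Theorem}

\begin{Theorem}\label{T4}
Let (D) hold, and put $P_{stat}(dx)=\varkappa^{-1}e^{2U(x)}dx$. Then (A) holds, and for all $x_1<x_2$,
$$
\lim_{t\to\infty}\frac{\ln(\vp_t(x_2)-\vp_t(x_1))}{t}=-2\int_\R\alpha^2dP_{stat}\in[-\infty,0)\quad\mbox{almost surely},
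$$
where $\ln0=-\infty$.
\end{Theorem}

\begin{Remark}
For smooth drifts this constant is the classical Lyapunov exponent $\int\alpha'dP_{stat}$, integrated by parts. The constant in Theorem 2 of the arXiv version of \cite{AP} is half of it, because Tanaka's formula is used there without the factor $1/2$ in front of the local time. The case $\alpha(x)=-x$, where both sides above equal $-1$, confirms the normalization.
\end{Remark}

Sections \ref{scale} and \ref{local} contain auxiliary results. The four theorems are proved in Sections \ref{P1}--\ref{P4}, and Section \ref{examples} gives examples.

\section{Removal of the drift}\label{scale}
Let (A) hold. Put
$$
S(x)=\int_0^xe^{-2U(y)}dy,\qquad\sigma=S'\circ S^{-1},\qquad\eta_t(x)=S(\vp_t(x)).
$$
The function $\sigma$ is positive and locally absolutely continuous, with $\sigma'=-2\alpha\circ S^{-1}$. By the It\^o--Tanaka formula, (\ref{main}) is equivalent to $d\eta_t=\sigma(\eta_t)dw(t)$. A weak solution is obtained by a time change. Pathwise uniqueness holds when $\sigma$ is locally of bounded variation and locally bounded away from zero (Nakao's theorem; localize \cite{RY}, Th.~IX.3.5). So there is a unique strong solution, it is a strong Markov process, and two solutions that meet stay together.

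For $x<y$ the process $Z_t=\eta_t(y)-\eta_t(x)$ is therefore a nonnegative local martingale, and $P\{\sup_tZ_t\geq\veps\}\leq Z_0/\veps$. By monotonicity,
\begin{equation}\label{rc}
\sup_{t\geq0}Z_t\to0\quad\mbox{a.s. as $y\downarrow x$ along a sequence}.
\end{equation}
Hence $\inf\{\vp_t(q):q\in\mathbb{Q},\ q>x\}$ is a jointly measurable modification of the solution. This is the one we use.

Let $\zeta$ be the first zero of $Z$. For $t<\zeta$,
\begin{equation}\label{Z}
Z_t=Z_0\exp\{H_t-\tfrac12\langle H\rangle_t\},\qquad H_t=-2\int_0^t\bar\alpha(\vp_s(x),\vp_s(y))dw(s),
\end{equation}
where $\bar\alpha(u,v)=(S(v)-S(u))^{-1}\int_u^v\alpha\,dS$. For almost every $u$ we have $\bar\alpha(u,v)\to\alpha(u)$ as $v\downarrow u$.

We write
$$
V_t(f,x)=\int_0^tf(\vp_s(x))ds,\qquad I_t(f,x)=\int_0^tf(\vp_s(x))dw(s).
$$
Let $\ell_t(x,z)$ be the local time of $\eta(x)$ at $z$. For fixed $x$ it is continuous in $(t,z)$, since $\eta(x)$ is a local martingale. The occupation times formula (\cite{RY}, Ch.~VI) gives
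\begin{equation}\label{occ}
V_t(f,x)=\int_\R f(u)\frac{\ell_t(x,S(u))}{S'(u)}du,\qquad f\geq0.
\end{equation}
In particular, $\vp(x)$ spends no time in Lebesgue null sets.

Finally, recall that a continuous local martingale with $M_0=0$ satisfies
\begin{equation}\label{exp}
P\Big\{\sup_{t\leq T}|M_t|\geq r,\ \langle M\rangle_T\leq v\Big\}\leq2e^{-r^2/(2v)}.
\end{equation}

\section{Local times and moment estimates}\label{local}
In this section $\alpha\in L_2(\R)$ has compact support. Then $S'$ and $\sigma$ are bounded, bounded away from zero, and H\"older of order $1/2$. Fix $T>0$ and a compact interval $J$; constants may depend on $\alpha,T,J$.

We denote by $\|f\|_p$ the norm in $L_p(\R)$, and for a process $\xi$ we put $\|\xi\|_{p,T}=(\E\sup_{t\leq T}|\xi_t|^p)^{1/p}$. The maximal operator $\cM f(u)=\sup_{v\neq u}(v-u)^{-1}\int_u^v|f|$ is bounded in $L_2(\R)$.

\begin{Lemma}\label{L1}
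For $f\in L_1(\R)$ and $p\geq1$,
$$
\sup_x\|V(f,x)\|_{p,T}\leq C_p\|f\|_1,\qquad\sup_x\E\exp V_T(|f|,x)<\infty.
$$
\end{Lemma}
\begin{proof}
By Tanaka's formula, $\E\ell_t(x,z)\leq\E|\eta_t(x)-\eta_0(x)|\leq C\sqrt t$. Then (\ref{occ}) and the Markov property give $\E V_t(|f|,x)^n\leq n!(C\sqrt t\|f\|_1)^n$ for all $n$. This proves the first bound, and the second one for small $T$. The Markov property extends the second bound to any $T$.
\end{proof}

\begin{Lemma}\label{L2}
Put $D_t(x,y)=(\vp_t(y)-\vp_t(x))/(y-x)$, $x<y$. For each $p\geq1$,
\begin{enumerate}[1)]
\item $\|D(x,y)\|_{p,T}+\|1/D(x,y)\|_{p,T}\leq C_p$;
\item $\|D(x,y)-\psi(x)\|_{p,T}\to0$ as $y\downarrow x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $|\bar\alpha(u,v)|\leq C\cM\alpha(u)$, we have $\langle H\rangle_{T\wedge\zeta}\leq CV_T((\cM\alpha)^2,x)$. By Lemma \ref{L1}, all exponential moments of this variable are bounded uniformly in $x,y$. In particular, the exponent in (\ref{Z}) has a finite limit at $T\wedge\zeta$, so $\zeta>T$. Applying (\ref{exp}) with $v=\veps r$ and $\veps$ small, we see that all exponential moments of $\sup_{t\leq T}|H_t|$ are uniformly bounded too. Item 1) follows, because
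$$
D_t(x,y)=\frac{S'(u_0)}{S'(u_t)}\frac{Z_t}{Z_0}\quad\mbox{for some }u_t\in[\vp_t(x),\vp_t(y)].
$$
Let $y\downarrow x$ along a sequence. By (\ref{rc}), (\ref{occ}) and dominated convergence,
$$
\int_0^T\big(\bar\alpha(\vp_s(x),\vp_s(y))-\alpha(\vp_s(x))\big)^2ds\to0\quad\mbox{a.s.}
$$
So $D(x,y)\to\psi(x)$ uniformly on $[0,T]$ in probability. Together with 1) this gives 2).
\end{proof}

By Kolmogorov's criterion the flow has a modification continuous in $(t,x)$. It agrees with ours at rational $x$, and hence everywhere.

\begin{Lemma}\label{L3}
There is a finite random variable $\Lambda$ such that, almost surely, for all $f\in L_1(\R)$,
$$
\sup_{x\in J}V_T(|f|,x)\leq\Lambda\|f\|_1,
$$
and $V_t(f,x)$ is continuous on $[0,T]\times J$.
\end{Lemma}
\begin{proof}
Tanaka's formula reads
$$
\tfrac12\ell_T(x,z)=(\eta_T(x)-z)^+-(\eta_0(x)-z)^+-\int_0^T\one_{\eta_s(x)>z}\,\sigma(\eta_s(x))dw(s).
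$$
Let $\delta=|x-x'|+|z-z'|\leq1$ and $Z^*=\sup_{s\leq T}|\eta_s(x)-\eta_s(x')|$. The squared $L_2([0,T])$-distance between the integrands for $(x,z)$ and $(x',z')$ is at most
$$
C\Big(Z^*+\one_{Z^*>\sqrt\delta}+\int_0^T\one_{|\eta_s(x)-z|\leq2\sqrt\delta}\,ds\Big).
$$
By Lemmas \ref{L1} and \ref{L2}, its norm in $L_p(\Omega)$ is at most $C_p\sqrt\delta$. Burkholder's inequality gives $\E|\ell_T(x,z)-\ell_T(x',z')|^p\leq C_p\delta^{p/4}$, so $\ell_T$ has a modification continuous in $(x,z)$.

For continuous compactly supported $f$, both sides of (\ref{occ}) with $t=T$ are then continuous in $x$. Hence, almost surely, this identity holds for all $x$ and all such $f$, and so for all Borel $f\geq0$. The trajectories from $J$ stay in a random compact set up to time $T$, which gives $\Lambda$. Continuity of $V_t(f,x)$ follows by approximating $f$ in $L_1$ by continuous functions.
\end{proof}

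Put $\omega(f,h)=\sup_{|u|\leq h}\|f(\cdot+u)-f\|_2$. Fix a smooth probability density $\varrho$ supported in $[-1,1]$, and let $\alpha_h$ be the convolution of $\alpha$ with $h^{-1}\varrho(\cdot/h)$. Then
\begin{equation}\label{moll}
\|\alpha-\alpha_h\|_2\leq\omega(\alpha,h),\qquad\|\alpha_h'\|_2\leq Ch^{-1}\omega(\alpha,h),\qquad\|\alpha_h'\|_\infty\leq Ch^{-3/2}.
\end{equation}

\begin{Lemma}\label{L4}
\begin{enumerate}[1)]
\item If $f$ is Lipschitz, then $I_t(f,x)$ has a continuous modification, and $\E\osc(f,\delta)\leq C\|f'\|_\infty\sqrt\delta$, where
$$
\osc(f,\delta)=\sup\{|I_t(f,x)-I_t(f,y)|:\ t\leq T,\ x,y\in J,\ |x-y|\leq\delta\}.
$$
\item Put $Q_t(x,y)=\int_0^t(\alpha(\vp_s(x))-\alpha(\vp_s(y)))^2ds$. Then
$$
\|Q(x,y)\|_{p,T}\leq C_p\,\omega(\alpha,|x-y|)^2.
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Burkholder's inequality and Lemma \ref{L2} give $\|I(f,x)-I(f,y)\|_{p,T}\leq C_p\|f'\|_\infty|x-y|$. Kolmogorov's criterion yields 1). With $h=|x-y|$ we have
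\begin{multline*}
\tfrac13Q_T(x,y)\leq V_T((\alpha-\alpha_h)^2,x)+V_T((\alpha-\alpha_h)^2,y)\\
+h^2\sup_{t\leq T}D_t(x,y)^2\,V_T((\cM\alpha_h')^2,x).
\end{multline*}
So 2) follows from (\ref{moll}) and Lemmas \ref{L1}, \ref{L2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{P1}
Clearly 3) implies 2). In Stages 1 and 2 we derive 3) and (\ref{psi}) from (B). Stage 3 treats the case when (B) fails.

\smallskip
{\bf Stage 1.} Let $\alpha\in L_2(\R)$ have compact support. By Lemma \ref{L2} and dominated convergence,
$$
\E\int_J\sup_{t\leq T}|D_t(x,x+1/n)-\psi_t(x)|^pdx\to0.
$$
Along a subsequence the integral tends to zero almost surely. So, almost surely, for all $t\leq T$ the distributional derivative of $\vp_t$ on $J$ is $\psi_t\in L_p(J)$. Since $\psi_t>0$, the function $\vp_t$ is strictly increasing.

\smallskip
{\bf Stage 2.} Let (A), (B) hold, and let $J=[x_1,x_2]\subset(-R,R)$. Denote by $\tau_R$ the first time when $\vp(x_1)$ or $\vp(x_2)$ leaves $(-R,R)$. Multiply $\alpha$ by a smooth compactly supported function equal to $1$ on $[-R,R]$. By monotonicity and pathwise uniqueness, this does not change the flow on $[0,\tau_R]\times J$. Since $\tau_R\to\infty$ as $R\to\infty$, statement 3) and (\ref{psi}) follow from Stage 1. Below we call this argument \emph{localization}.

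\smallskip
{\bf Stage 3.} Suppose that (B) fails. Then there is a point $z$ such that $\alpha$ is square integrable in no neighbourhood of $z$. Fix $t>0$ and $x$. We claim that
\begin{equation}\label{zero}
\liminf_{n\to\infty}n\big(\vp_t(x+1/n)-\vp_t(x)\big)=0\quad\mbox{a.s. on }\Gamma_x=\{(x-z)(\vp_t(x)-z)<0\}.
\end{equation}

The process $\eta(x)$ is a time-changed Wiener process, and on $\Gamma_x$ it has crossed the level $S(z)$. So $\ell_t(x,\cdot)$ is positive at $S(z)$, and by continuity it is bounded away from zero nearby. By (\ref{occ}), $V_t(\alpha^2,x)=\infty$ a.s.\ on $\Gamma_x$.

Let $Z^n,H^n,\zeta_n$ correspond to $y=x+1/n$. If $\zeta_n\leq t$ for some $n$, then the same is true for all larger $n$, and (\ref{zero}) is obvious. On the rest of $\Gamma_x$, relation (\ref{rc}) and Fatou's lemma give $\liminf_n\langle H^n\rangle_t\geq4V_t(\alpha^2,x)=\infty$. On the other hand,
$$
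\Xi_n:=\one_{t<\zeta_n}\sqrt{Z^n_t/Z^n_0}\;e^{\langle H^n\rangle_t/8}=\one_{t<\zeta_n}\exp\{\tfrac12H^n_t-\tfrac18\langle H^n\rangle_t\}.
$$
The last exponential is a positive local martingale on $[0,\zeta_n)$, so $\E\Xi_n\leq1$. Hence $\liminf_n\Xi_n<\infty$ a.s. This forces $\liminf_nZ^n_t/Z^n_0=0$, and (\ref{zero}) follows.

A monotone function is differentiable almost everywhere. By (\ref{zero}) and Fubini's theorem, almost surely $\vp_t'(x)=0$ for almost all $x$ with $(x-z)(\vp_t(x)-z)<0$.

Suppose now that $x_1<z$ and
\begin{equation}\label{event}
\vp_t(x_1)\leq z<\vp_t(z).
\end{equation}
If $\vp_t$ were absolutely continuous on $[x_1,z]$, there would be a largest $x^*\in[x_1,z)$ with $\vp_t(x^*)=z$. The derivative vanishes a.e.\ on $(x^*,z)$, so $\vp_t(z)=z$, a contradiction. The case $\vp_t(z)<z\leq\vp_t(x_2)$ is symmetric. Moreover, $P\{\vp_t(z)=z\}=0$, because a regular diffusion has a transition density with respect to its speed measure (\cite{IM}, \S4.11). This proves the last assertion of the theorem.

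To see that 2) fails, it remains to check that (\ref{event}) has positive probability. This probability equals $P\{\vp_t(x_1)\leq z\}-P\{\vp_t(z)\leq z\}$, so it is the same for every ordered coupling of the two diffusions. Let them move independently until they meet, and together afterwards. With positive probability, up to time $t$ the first stays below $(x_1+z)/2$, while the second stays above this level and ends above $z$. Indeed, in natural scale each is a Wiener process run by a clock whose speed is bounded above and below on compact sets. \qed

\section{Proof of Theorem \ref{T2}}\label{P2}
Formula (\ref{psi}) can be written as
\begin{equation}\label{G}
\tfrac12\ln\psi_t(x)=U(\vp_t(x))-U(x)-G_t(x),\qquad G_t(x)=I_t(\alpha,x)+V_t(\alpha^2,x).
\end{equation}
By Lemma \ref{L3} and Theorem \ref{T1}, the flow is of class $C^1$ as soon as $I_t(\alpha,x)$ has a continuous modification.

\subsection*{Proof of 1)}
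By localization we may assume that $\alpha$ has compact support and that $\omega(\alpha,\cdot)$ satisfies (\ref{SZ}), since a smooth cutoff adds only $O(h)$ to the modulus. Put $h_k=\exp\{-2^k\}$, $f_0=\alpha_{h_0}$, and $f_k=\alpha_{h_k}-\alpha_{h_{k-1}}$ for $k\geq1$. Splitting the integral (\ref{SZ}) at the points $h_k$ and using (\ref{moll}), we get
\begin{equation}\label{blocks}
\sum_k2^{k/2}\|f_k\|_2<\infty.
\end{equation}
By Lemma \ref{L4}, $\E\osc(f_k,h_k^4)\leq Ch_k^{1/2}$, so $\sum_k\osc(f_k,h_k^4)<\infty$ a.s.

Let $F_k$ be an $h_k^4$-net of $J$ with at most $Ch_k^{-4}$ points. By Lemma \ref{L3} and (\ref{exp}), for each $K>0$,
$$
P\Big\{\max_{x\in F_k}\sup_{t\leq T}|I_t(f_k,x)|>\sqrt{10K}\,2^{k/2}\|f_k\|_2,\ \Lambda\leq K\Big\}\leq Ch_k^{-4}h_k^5.
$$
The Borel--Cantelli lemma and (\ref{blocks}) show that $\sum_kI_t(f_k,x)$ converges uniformly on $[0,T]\times J$ a.s.\ on $\{\Lambda\leq K\}$. As $K$ is arbitrary, this holds almost surely. For fixed $x$ the sum is $I_t(\alpha,x)$ by Lemma \ref{L1}. \qed

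\subsection*{Proof of 2)}
The drift will be a sum of waves whose frequency varies in space. Trajectories that are not too close see such a wave with a rapidly changing phase shift. Their stochastic integrals are then almost orthogonal, and one of them must be large.

Put $N_k=\exp\{200^k\}$, $k\geq1$, and
$$
\gamma(x)=\ln(1+e^x),\qquad g_k(x)=\sin(N_k\gamma(x)),\qquad v_k=\min\{\tfrac14\omega(1/N_k),(\ln N_k)^{-1/2}\}.
$$
Splitting the divergent integral (\ref{SZ}) at the points $1/N_k$ gives $\sum_k\omega(1/N_k)\sqrt{\ln N_k}=\infty$. Hence $\sum_kv_k\sqrt{\ln N_k}=\infty$. Since $v_k\downarrow0$ and $\sum_{j\leq k}\sqrt{\ln N_j}\leq2\sqrt{\ln N_k}$, also $\sum_k(v_k-v_{k+1})\sqrt{\ln N_k}=\infty$.

Let $a_k=v_k-v_{k+1}$ if this number is at least $N_k^{-1/2}$, and $a_k=0$ otherwise. Then
\begin{equation}\label{ak}
\sum_ka_k\sqrt{\ln N_k}=\infty,\qquad\sum_{j\geq k}a_j\leq v_k.
\end{equation}
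Define $\alpha=\sum_ka_kg_k$. As $0<\gamma'<1$,
$$
|\alpha(x+h)-\alpha(x)|\leq\sum_{N_kh<1}a_kN_kh+2\sum_{N_kh\geq1}a_k.
$$
The second term is at most $\omega(h)/2$ by (\ref{ak}). If $a_k\neq0$, then $\sum_{j<k}a_jN_j\leq N_k^{1/2}\leq a_kN_k$. So the first sum is at most twice its last nonzero term, and by concavity $2a_kN_kh\leq\frac12\omega(1/N_k)N_kh\leq\omega(h)/2$. Thus $\alpha$ has the required modulus.

Fix $T$, $J$, $R$ as in Stage 2, and put $\tau=T\wedge\tau_R$. By localization, Lemmas \ref{L2} and \ref{L4} apply up to time $\tau$. Let
$$
M^k_t(x)=-I_{t\wedge\tau}(g_k,x),\qquad\lambda_k=\sqrt{(\ln N_k)/(40T)}.
$$
In the next two lemmas $k$ is large and is omitted from the notation. The constants do not depend on it.

\begin{Lemma}\label{L5}
Let $x,y\in J$ and $|x-y|\geq N^{-1/10}$. With probability at least $1-C/N$,
$$
\sup_{t\leq\tau}|\langle M(x),M(y)\rangle_t|<N^{-1/4},\qquad\sup_{t\leq\tau}|\langle M(x)\rangle_t-t/2|<N^{-1/4}.
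$$
\end{Lemma}
\begin{proof}
Write $X=\vp(x)$, $Y=\vp(y)$, and
$$
\Theta^\pm=N(\gamma(Y)\pm\gamma(X)),\qquad\kappa^\pm=\gamma'(Y)\pm\gamma'(X).
$$
Fix a sign. Since $\alpha,\gamma',\gamma'',\gamma'''$ are bounded,
$$
d\Theta=N\kappa\,dw+O(N)dt,\qquad d\kappa=O(1)dw+O(1)dt,
$$
with nonrandom bounds. Let $\tau'=\tau\wedge\inf\{t:|\kappa_t|\leq N^{-1/8}\}$. It\^o's formula for $\kappa^{-2}\cos\Theta$ gives, for $t\leq\tau'$,
$$
\frac{N^2}2\int_0^t\cos\Theta_sds=O(N^{1/4})+\int_0^tO(N^{3/2})dw(s)+\int_0^tO(N^{3/2})ds.
$$
So the fourth moment of $\sup_{t\leq\tau'}|\int_0^t\cos\Theta_sds|$ is at most $CN^{-2}$. Hence this supremum is less than $N^{-1/4}$ with probability at least $1-C/N$.

On $[-R,R]$ both $\gamma'$ and $\gamma''$ are bounded below by some $c>0$. For the plus sign this gives $\tau'=\tau$. For the minus sign, Lemma \ref{L2} with $p=40$ gives
$$
P\{\tau'<\tau\}\leq P\Big\{c\inf_{t\leq\tau}|X_t-Y_t|\leq N^{-1/8}\Big\}\leq C(N^{1/10-1/8})^{40}=C/N.
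$$
The first claim now follows from $2g(X)g(Y)=\cos\Theta^--\cos\Theta^+$. The estimate for the plus sign is also valid when $y=x$. Then $2g(X)^2=1-\cos\Theta^+$, which gives the second claim.
\end{proof}

\begin{Lemma}\label{L6}
Let $J'\subset J$ be a closed interval of length at least $N^{-1/20}$. With probability at least $1-CN^{-1/40}$,
$$
\max_{x\in J'}M_t(x)\geq\lambda t/4-1\quad\mbox{for all }t\leq\tau.
$$
\end{Lemma}
\begin{proof}
Choose $m=\lceil N^{1/20}\rceil$ points $y_i\in J'$ with spacing $N^{-1/10}$. Let $\tau''$ be the minimum of $\tau$ and the first time when $|\langle M(y_i),M(y_j)\rangle|=N^{-1/4}$ for some $i\neq j$. Consider the martingales
$$
\cE^i_t=\exp\Big\{\lambda M_{t\wedge\tau''}(y_i)-\frac{\lambda^2}2\langle M(y_i)\rangle_{t\wedge\tau''}\Big\},\qquad\bar\cE_t=\frac1m\sum_i\cE^i_t.
$$
The product $\cE_T^i\cE_T^j$ equals $\exp\{\lambda^2\langle M(y_i),M(y_j)\rangle_{\tau''}\}$ times a positive variable of mean one. So its expectation is at most $\exp\{\lambda^2N^{-1/4}\}$ for $i\neq j$, and at most $e^{\lambda^2T}=N^{1/40}$ for $i=j$. Therefore
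$$
\E(\bar\cE_T-1)^2\leq N^{1/40}/m+\exp\{\lambda^2N^{-1/4}\}-1\leq CN^{-1/40}.
$$
Apply Doob's inequality, and Lemma \ref{L5} to all pairs of points. Outside an event of probability $CN^{-1/40}$ we get $\inf_t\bar\cE_t\geq1/2$, $\tau''=\tau$, and $\langle M(y_i)\rangle_t\geq t/2-N^{-1/4}$ for all $i$ and $t\leq\tau$. Then for each $t\leq\tau$ some $\cE^i_t$ is at least $1/2$, and for this $i$,
$$
M_t(y_i)\geq\frac\lambda2\Big(\frac t2-N^{-1/4}\Big)-\frac{\ln2}\lambda\geq\frac{\lambda t}4-1.\qedhere
$$
\end{proof}

For large $k$, let $\mathcal P_k$ be the dyadic partition of $J$ into closed intervals whose length lies in $[N_k^{-4},2N_k^{-4})$. Put $r_k=\sum_{j>k}a_jg_j$. By the Borel--Cantelli lemma, almost surely the following statements hold for all $k$ larger than some random $k_0$.
\begin{enumerate}[(i)]
\item The conclusion of Lemma \ref{L6} holds for $M^k$ and all $J'\in\mathcal P_{k-1}$. Indeed, these intervals have length at least $N_k^{-1/50}$, their number is at most $CN_k^{1/50}$, and $\sum_kN_k^{1/50-1/40}<\infty$.
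\item For $t\leq\tau$, the oscillation of $M^k_t$ on each interval of $\mathcal P_k$ is at most $1$. By Lemma \ref{L4}, this fails with probability at most $C/N_k$.
\item For $t\leq\tau$, the mean of $I_t(r_k,\cdot)$ over each interval of $\mathcal P_k$ is at most $\sqrt{2T}$. Indeed, by the stochastic Fubini theorem and (\ref{ak}), this mean is a martingale with quadratic variation at most $T/\ln N_{k+1}$. By (\ref{exp}), the statement fails with probability at most $CN_k^4/N_{k+1}$.
\end{enumerate}

Let $0<t\leq\tau$. Using (i) and (ii), choose successively nested intervals $J_k\in\mathcal P_k$, $k>k_0$, such that $M^k_t\geq\lambda_kt/4-2$ on $J_k$. By (iii),
$$
-\frac1{|J_n|}\int_{J_n}I_t(\alpha,x)dx\geq\sum_{k_0<k\leq n}a_k\Big(\frac{\lambda_kt}4-2\Big)-\sum_{k\leq k_0}a_k\max_J|M^k_t|-\sqrt{2T}.
$$
The right-hand side tends to $+\infty$ by (\ref{ak}). All the other terms in (\ref{G}) are bounded on $J$, so $\psi_t$ is not essentially bounded on $J$. It remains to let $T,R\to\infty$ through the integers and to let $J$ run over intervals with rational endpoints. \qed

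\subsection*{Proof of 3)}
Here we use waves of constant frequency. For them the stochastic integral is bounded uniformly in the frequency.

\begin{Lemma}\label{L7}
Let $\chi$ be smooth with compact support, $0<c\leq1$, and $N\geq1$. Let $\xi$ be the flow with drift $f(u)=c\chi(u)\sin Nu$. Then
$$
\E\sup_{t\leq1,\,|x|\leq1}\Big|\int_0^tf(\xi_s(x))dw(s)\Big|\leq C_\chi c,
$$
where $C_\chi$ depends only on $\chi$.
\end{Lemma}
\begin{proof}
For $(y,r)\in[-8,8]\times[0,2\pi]$, let $X^{y,r}$ be the solution that starts from $r/N$ and has drift $f_y(u)=c\chi(u+y)\sin Nu$. Let $U_y,S_y$ be the functions $U,S$ for this drift. Integration by parts gives $|U_y|+|\partial_yU_y|\leq C/N$. Hence the functions $S_y'$ are uniformly Lipschitz and uniformly bounded above and below, and $|S_y'-S_{y'}'|\leq C|y-y'|/N$.

Put $X=X^{y,r}$, $X'=X^{y',r'}$, $d=|y-y'|+|r-r'|$, and $Z=S_y(X)-S_{y'}(X')$. Then $|Z_0|\leq Cd/N$ and $|X-X'|\leq C(|Z|+|X'|d/N)$. Also, $Z-Z_0$ is a stochastic integral whose integrand is bounded by $C(|X-X'|+d/N)$. The Burkholder and Gronwall inequalities give $\|X-X'\|_{p,1}\leq C_pd/N$.

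We have $|f_y(X)-f_{y'}(X')|\leq Cc(d+N|X-X'|)$. So the field $\Phi_t(y,r)=\int_0^tf_y(X^{y,r}_s)dw(s)$ satisfies
$$
\|\Phi(y,r)\|_{p,1}\leq C_pc,\qquad\|\Phi(y,r)-\Phi(y',r')\|_{p,1}\leq C_pcd.
$$
By Kolmogorov's criterion, $\E\sup|\Phi|\leq Cc$. Finally, any $x\in[-1,1]$ can be written as $y+r/N$ with $Ny\in2\pi\mathbb Z$. Then $\xi(x)=y+X^{y,r}$, and the integral in the lemma is $\Phi_t(y,r)$.
\end{proof}

For $k\geq1$, take a smooth $\chi_k\not\equiv0$ with $|\chi_k|\leq1$, supported in $B_k=[4^{-k},2\cdot4^{-k}]$. The distance from $B_k$ to the other $B_j$ is at least $2d_k$, where $d_k=4^{-k-1}$. Choose an integer $m_k$ so large that the event
$$
\Omega_k=\{1/m_k+|w(t)-w(s)|<d_k\mbox{ whenever }s,t\leq k,\ |t-s|\leq1/m_k\}
$$
has probability at least $1-2^{-k}$. Choose $c_k\in(0,2^{-k}]$ with $km_kC_{\chi_k}c_k\leq2^{-k}$. For arbitrary $N_k\geq1$ put
$$
f_k(u)=c_k\chi_k(u)\sin N_ku,\qquad\alpha=\sum_kf_k.
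$$
This drift is continuous, has compact support, and is bounded by $1$.

Divide $[0,k]$ by the points $t_j=j/m_k$. On $\Omega_k$ a trajectory moves by less than $d_k$ during $[t_j,t_{j+1}]$. If it starts this interval at distance at least $d_k$ from $B_k$, then $I(f_k,x)$ does not change. Otherwise it stays in the region where $\alpha=f_k$. It then follows the flow with drift $f_k$ driven by $w(t_j+\cdot)-w(t_j)$, from an independent starting point in $[-1,1]$. Summing the bounds of Lemma \ref{L7} over $j$ gives
$$
\E\,\one_{\Omega_k}\sup_{t\leq k,\,x\in\mathbb Q}|I_t(f_k,x)|\leq km_kC_{\chi_k}c_k\leq2^{-k}.
$$
Almost surely $\Omega_k$ occurs for all large $k$. So the series of continuous fields $\sum_kI_t(f_k,x)$ converges locally uniformly, and the flow is of class $C^1$ for any choice of the $N_k$.

As $N_k\to\infty$, the norm of $\alpha(\cdot+\pi/N_k)-\alpha$ in $L_2(B_k)$ tends to $\sqrt2c_k\|\chi_k\|_2>0$, independently of the other frequencies. So we can choose $N_k\geq k$ with $\omega_1(\pi/N_k)\geq k\,\omega(\pi/N_k)$. \qed

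\section{Proof of Theorem \ref{T3}}\label{P3}
Suppose that the flow is of class $C^1$. Then (B) holds by Theorem \ref{T1}. Replacing $\psi$ by $\nabla\vp$ in the first equality of (\ref{G}) defines a continuous adapted field $G$, which satisfies the second equality for almost all $x$. The maps $\vp_t$, $t\leq T$, are uniformly bi-Lipschitz on $J$, so the functions $U\circ\vp_t$ are bounded in $W^1_2(J)$. Hence (\ref{frac}) is equivalent to
\begin{equation}\label{fracG}
\sup_{t\leq T}[G_t]_{\theta,J}<\infty\quad\mbox{a.s.}
\end{equation}
We will also use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{CS}
|V_t(\alpha^2,x)-V_t(\alpha^2,y)|^2\leq2Q_t(x,y)\big(V_t(\alpha^2,x)+V_t(\alpha^2,y)\big).
\end{equation}

\smallskip
{\bf Stage 1.} Let $\alpha\in W^\theta_{2,loc}(\R)$. By localization we may assume that it has compact support. Plancherel's theorem gives
$$
\omega(\alpha,h)\leq Ch^\theta,\qquad\int_0^\infty\omega(\alpha,h)^2h^{-1-2\theta}dh<\infty.
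$$
By Theorem \ref{T2} the flow is of class $C^1$. Lemmas \ref{L1} and \ref{L4}, Burkholder's inequality and (\ref{CS}) yield
$$
\|G(x)-G(y)\|_{p,T}\leq C_p\,\omega(\alpha,|x-y|).
$$
Taking $p=2$ and integrating, we obtain (\ref{fracG}). Taking $p$ large, we see that $G_t$ is H\"older of every order less than $\theta$, uniformly in $t\leq T$. By the Sobolev embedding, $U$ is H\"older of order $\theta$. The last assertion of the theorem now follows from (\ref{G}).

\smallskip
{\bf Stage 2.} Conversely, let the flow be of class $C^1$ and let (\ref{fracG}) hold. Put
$$
\tau=1\wedge\inf\Big\{t:\ [G_t]_{\theta,J}>K\ \mbox{ or }\ \max_{x\in J}V_t(\alpha^2,x)>1/16\Big\}.
$$
The maximum is continuous in $t$ by Lemma \ref{L3} and localization. The seminorm is lower semicontinuous in $t$ by Fatou's lemma. So $\tau$ is a stopping time, $[G_\tau]_{\theta,J}\leq K$, and $V_\tau(\alpha^2,x)\leq1/16$ on $J$. By (\ref{fracG}) we can choose $K$ so that $P\{\tau>0\}>0$.

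It\^o's isometry and (\ref{CS}) give, for almost all $x,y\in J$,
$$
\E Q_\tau(x,y)=\E|I_\tau(\alpha,x)-I_\tau(\alpha,y)|^2\leq2\E|G_\tau(x)-G_\tau(y)|^2+\tfrac12\E Q_\tau(x,y).
$$
Since $Q_\tau\leq1/4$, the last term can be moved to the left. Integrating against $|x-y|^{-1-2\theta}dxdy$, we get
$$
\E\int_0^\tau[\alpha\circ\vp_s]^2_{\theta,J}\,ds\leq4K^2.
$$
So there is a realization for which $[\alpha\circ\vp_s]_{\theta,J}<\infty$ for arbitrarily small $s$. As $\vp_s$ is bi-Lipschitz, $[\alpha]_{\theta,\vp_s(J)}<\infty$. For small $s$ the interval $\vp_s(J)$ contains any given compact subset of the interior of $J$. Since $J$ is arbitrary, $\alpha\in W^\theta_{2,loc}(\R)$. \qed

\section{Stationary distribution and proof of Theorem \ref{T4}}\label{P4}
Let (D) hold. The Cauchy--Schwarz inequality gives $x^2\leq\varkappa|S(x)|$, so $S(\R)=\R$. Hence the diffusion is recurrent and does not explode. The stationary distribution of $\eta$ is $\nu(dz)=\varkappa^{-1}\sigma^{-2}(z)dz$, the image of $P_{stat}$ under $S$. By the ergodic theorem (\cite{IM}, \S6.8), for each $x$ and each Borel $F\geq0$,
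\begin{equation}\label{erg}
\frac1t\int_0^tF(\eta_s(x))ds\to\int Fd\nu\in[0,\infty]\quad\mbox{a.s.}
\end{equation}
Put $Y=\eta(x_1)$, $Z=\eta(x_2)-\eta(x_1)$, and
$$
\mathcal I=\int\alpha^2dP_{stat}=\frac14\int(\sigma')^2d\nu.
$$
Condition (D) excludes $\alpha=0$ a.e., so $\mathcal I>0$.

\smallskip
{\bf Stage 1.} We show that $Z_t\to0$ a.s. The nonnegative local martingale $Z$ has a finite limit $Z_\infty$, and therefore
\begin{equation}\label{qv}
\int_0^\infty(\sigma(Y_s+Z_s)-\sigma(Y_s))^2ds<\infty\quad\mbox{a.s.}
\end{equation}
The function $\sigma$ is not periodic, because $\sigma^{-2}$ is integrable. So if $Z_\infty>0$, there are $\veps>0$ and an interval $B$ with rational endpoints such that $|\sigma(z+u)-\sigma(z)|\geq\veps$ for $z\in B$ and $|u-Z_\infty|<\veps$. By (\ref{erg}), $Y$ spends infinite time in every such interval. This contradicts (\ref{qv}).

\smallskip
{\bf Stage 2.} We show that $t^{-1}\ln Z_t\to-2\mathcal I$ a.s. If $P\{\zeta<\infty\}>0$, then (B) fails by Theorem \ref{T1}. In that case $\mathcal I=\infty$, and the claim is trivial on $\{\zeta<\infty\}$.

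On $\{\zeta=\infty\}$ we have $\langle H\rangle_t=\int_0^tq(Y_s,Z_s)^2ds$, where $q(z,u)=(\sigma(z+u)-\sigma(z))/u$. Let $F^-_\veps(z)$ and $F^+_\veps(z)$ be the infimum and the supremum of $q(z,u)^2$ over $0<u\leq\veps$. By Stage 1 and (\ref{erg}),
$$
\int F_\veps^-d\nu\leq\liminf_{t\to\infty}\frac{\langle H\rangle_t}t\leq\limsup_{t\to\infty}\frac{\langle H\rangle_t}t\leq\int F_\veps^+d\nu.
$$
As $\veps\downarrow0$, both $F^\pm_\veps$ converge monotonically to $(\sigma')^2$ almost everywhere. So the left-hand side tends to $4\mathcal I$.

If $\mathcal I<\infty$, then $b:=\sigma'/\sigma\in L_2(\R)$, and
\begin{equation}\label{logsigma}
|\ln\sigma(z)-\ln\sigma(z')|\leq\|b\|_2|z-z'|^{1/2}.
\end{equation}
Hence $F_1^+\leq C\sigma^2(\cM b)^2\in L_1(\nu)$, and the right-hand side also tends to $4\mathcal I$.

Thus $\langle H\rangle_t/t\to4\mathcal I>0$, whether $\mathcal I$ is finite or not. The law of large numbers for martingales gives $H_t/\langle H\rangle_t\to0$, and the claim follows from (\ref{Z}).

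\smallskip
{\bf Stage 3.} We return to the original scale:
$$
\Delta_t:=\vp_t(x_2)-\vp_t(x_1)=\int_{Y_t}^{Y_t+Z_t}\frac{dz}{\sigma(z)}.
$$
By the Cauchy--Schwarz inequality, $\Delta_t\leq\sqrt{\varkappa Z_t}$. This settles the case $\mathcal I=\infty$.

If $\mathcal I<\infty$, then (\ref{logsigma}) gives $|\ln\Delta_t-\ln Z_t|\leq C(1+|Y_t|^{1/2})$ as soon as $Z_t\leq1$. So it suffices to prove that $Y_t=o(t^2)$. Take $f\in C^2(\R)$ with $f(z)\geq|z|$ and $f(z)=|z|$ for $|z|\geq1$. Since $\sigma^2f''$ is bounded, It\^o's formula and optional stopping give
$$
P\Big\{\sup_{s\leq t}|Y_s|\geq r\Big\}\leq C(1+t)/r.
$$
Taking $t=2^n$, $r=2^{3n/2}$ and applying the Borel--Cantelli lemma, we get $Y_t=O(t^{3/2})$ a.s. \qed

\section{Examples}\label{examples}
{\bf 1.} Let $\alpha(x)=a\one_{x\geq0}+b\one_{x<0}$ with $a<0<b$, as in \cite{AP}. This function belongs to $W^\theta_{2,loc}(\R)$ exactly when $\theta<1/2$, so (\ref{frac}) holds for these $\theta$ and fails for $\theta=1/2$. We have $P_{stat}([0,\infty))=b/(b-a)$ and $\int\alpha^2dP_{stat}=-ab$. The limit in Theorem \ref{T4} is $2ab$.

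\smallskip
{\bf 2.} For $\beta\in\R$, let
$$
\alpha(x)=-x+|x|^{-1/2}\big|\ln|x|\big|^{-\beta}\one_{0<|x|<1/2}.
$$
Condition (D) holds for every $\beta$. If $\beta\leq1/2$, then for each $t>0$, with positive probability, $\vp_t$ is not locally absolutely continuous, and two solutions approach each other faster than any exponential. If $\beta>1/2$, the flow belongs to every $W^1_{p,loc}(\R)$, $p<\infty$, and the exponential rate is finite. In that range $\omega_R(h)=O(|\ln h|^{1/2-\beta})$. So for $\beta>1$ the flow is of class $C^1$, although $\alpha$ belongs to no $L_{p,loc}(\R)$ with $p>2$.

\end{document}
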